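\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Enumeration of braid orbits of $m$-ary cacti}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'ona, Bousquet, Labelle and Leroux counted $m$-ary cacti by vertex-degree
distribution, that is, complex polynomials with prescribed ramification over
$m$ fixed values. They left open the enumeration of braid orbits. We let
$s\geq 2$ further critical values move, assuming that each has a single
critical point and that one of them is simple. The ramification over the fixed
values is arbitrary. We prove that the indecomposable polynomials then form at
most one connected family, we identify all the connected components with
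decorated cacti, and we count them by an explicit formula. In particular, an
indecomposable polynomial with two simple critical values is determined by its
passport up to topological equivalence. In prime degree one simple critical
value suffices.
\end{abstract}

\section{Introduction}

An \emph{$m$-ary cactus} is a tree-like arrangement of $m$-gons in the plane,
glued at vertices, in which each polygon carries the colors $1,\dots,m$ in
cyclic order. The \emph{degree} of a vertex is the number of polygons containing
it. If there are $n$ polygons, the degrees of the vertices of color $i$ form a
partition $\lambda_i$ of $n$.

The \emph{profile} of a polynomial $P$ of degree $n$ over $v\in\C$ is the
partition of $n$ given by the multiplicities of the roots of $P-v$. The profiles
over the critical values form the \emph{passport} of $P$. The \emph{defect}
$\delta(\lambda)$ of a partition $\lambda$ of $n$ is $n$ minus its number of
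parts. A critical value is \emph{unicritical} if only one critical point lies
over it, and \emph{simple} if moreover this point has local degree $2$. We call
$P$ \emph{indecomposable} if it is not a composite $A\circ B$ with
$\deg A,\deg B\geq2$.

Up to an affine change of variable, the polynomials whose critical values lie
among $m$ given points correspond to unlabelled $m$-ary cacti. B\'ona, Bousquet,
Labelle and Leroux \cite{bbll} counted these for every vertex-degree
distribution. Their motivation was the classification of polynomials up to
orientation-preserving homeomorphisms of the source and the target. The
topological classes are the orbits of the braid group on cacti, and counting
the orbits is stated in \cite{bbll} as an open problem.

Our aim is to extend their count to the situation where some critical values
move. Fix distinct points $v_1,\dots,v_m$ ($m\geq1$), partitions
$\lambda_1,\dots,\lambda_m$ of $n$, and integers $h_1,\dots,h_s\geq2$ with
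\begin{equation}\label{rh}
\sum_{i=1}^m\delta(\lambda_i)+\sum_{j=1}^s(h_j-1)=n-1 .
\end{equation}
Let $X$ be the space of polynomials of degree $n$ that have profile $\lambda_i$
over $v_i$ and $s$ further unicritical values, of local degrees
$h_1,\dots,h_s$. We call these $s$ values \emph{mobile}. For $s=0$, the number
of connected components of $X$ is the number computed in \cite{bbll}. Under the
hypothesis
\begin{equation}\tag{H}
s\geq2\quad\text{and}\quad h_1=2,
\end{equation}
we prove the following.
\begin{enumerate}
\item The indecomposable polynomials of $X$ form a connected set. It is nonempty
if and only if the parts of each $\lambda_i$ have gcd $1$ (Theorem~\ref{main}).
\item The components of $X$ correspond to certain decorated $m$-ary cacti
(Theorem~\ref{cores}), and are counted by formula (\ref{count}).
\item If a passport has two unicritical values, one of them simple, then the
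indecomposable polynomials with this passport form at most one topological
class (Corollary~\ref{top}).
\end{enumerate}

To our knowledge, earlier uniqueness theorems either need many simple critical
values or restrict the remaining profiles. Khovanskii and Zdravkovska \cite{kz}
impose a numerical bound which, in effect, asks for about as many simple
critical values as there are other critical points. Wajnryb \cite{waj} treats
coverings with two special fibers, and Liu and Osserman \cite{lo} treat genus
zero coverings all of whose branch values are unicritical. The closest results
are two recent ones. Bogatyr\"ev and Gendron \cite{bg} find the components when
$m=2$, all local degrees are at most $2$, and $s$ is arbitrary. Chen, Gendron,
Prado and Tahar \cite{cgpt} find the components of generic isoresidual fibers,
which through the form $dP/P$ concerns the case $m=1$. In our theorems $m$ and
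the $\lambda_i$ are arbitrary. For small degrees and particular passports, see
\cite{ehzz,jz,vla}.

We do not solve the orbit problem for all passports. The condition $h_1=2$
cannot simply be dropped. We expect $s\geq2$ to be replaceable by $s\geq1$ in
the connectedness statement, but we prove this only for prime $n$.

Section 2 describes the braid moves. Erasing the two mobile colors of a cactus
leaves a forest with at least three components, and surgery on two of them
allows a third to be rotated. Section 3 contains two lemmas on plane trees. In
Section 4 we show that a smallest component must be a star unless the polynomial
decomposes, and we deduce the classification and the enumeration. Section 5
discusses hypothesis (H). A table of numerical values closes the paper.

\section{Braid moves on cacti}

\subsection{Polynomials, permutations and trees}

Permutations act on the right, and $a^b=b^{-1}ab$. Let $g_1,\dots,g_k$ be
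permutations of a set $\Omega$ of $n$ \emph{polygons}. The cycles of $g_i$,
including fixed points, are the \emph{vertices} of color $i$. The
\emph{incidence graph} joins each polygon to the $k$ vertices containing it. Its
edges are ordered by color around a polygon, and by $g_i$ around a vertex of
color $i$. The tuple is a cactus when this graph is a tree or, equivalently,
when $g_1\cdots g_k$ is an $n$-cycle and the defects add up to $n-1$. The
contour walk of this plane tree \emph{from the polygon $x$} visits $x$, its
vertex of color $1$, the polygon $x^{g_1}$, its vertex of color $2$, and so on,
periodically.

We use the following standard facts.
\begin{itemize}
\item[(F1)] Any partitions of $n$ with total defect $n-1$ are the degree
distribution of a cactus \cite[\S4.1]{bbll}.
\item[(F2)] Monodromy identifies the polynomials with given critical values, up
to an affine change of variable, with cacti up to simultaneous conjugation. When
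the critical values move, the polynomial follows continuously and the tuple
changes by the corresponding \emph{Hurwitz moves}
$(a,b)\leftrightarrow(b,a^b)$ on adjacent entries. The topological classes are
the components of the space of all polynomials with a given passport
\cite[Chapters 1 and 5]{lz}.
\item[(F3)] The decompositions $P=A\circ B$, up to an affine map inserted
between $A$ and $B$, correspond to the block systems of the monodromy group; the
blocks have size $\deg B$. So $P$ is indecomposable if and only if this group is
primitive \cite{ritt}.
\end{itemize}
Call two tuples \emph{equivalent}, written $\sim$, if they are related by
conjugations and by Hurwitz moves in which at least one of the two entries is
mobile. By (F2), the components of $X$ are the equivalence classes.

Two operations will be used repeatedly. A mobile entry $a$ can \emph{pass} to
the right over a string of entries with product $b$; it becomes $a^b$ and the
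string is unchanged. A mobile entry can also be moved unchanged from one end of
the tuple to the other, because
$(a,b_1,\dots,b_k)\sim(b_1^{a^{-1}},\dots,b_k^{a^{-1}},a)$, and the last tuple
is conjugate to $(b_1,\dots,b_k,a)$.

\subsection{Slides and shifts}

In the rest of this section $s=2$, $h_1=2$ and $h_2=h$. A \emph{state} is a
cactus
\[
\xi=(g_1,\dots,g_m,\tau,\gamma),
\]
where $g_i$ has type $\lambda_i$, $\tau$ is a transposition and $\gamma$ is an
$h$-cycle. Its \emph{forest} is $F=(g_1,\dots,g_m)$. By (\ref{rh}), the
incidence graph of $F$ has $h+1\geq3$ components, each an $m$-ary cactus. We
identify a component $C$ with its set of polygons, and call $|C|$ its
\emph{size}. The components are the cycles of $g=g_1\cdots g_m$. We write $g_C$
for the cycle of $g$ on $C$, regarded as a permutation of $\Omega$.

The cycle $\gamma$ meets $h$ components, once each, and $\tau$ joins the
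remaining component to one of them. Conversely, any such choice of $\tau$ and
$\gamma$ completes $F$ to a state.

The following four moves and their inverses are called \emph{slides}. They keep
$F$ and replace $(\tau,\gamma)$ by
\[
\text{(M1) }(\tau^g,\gamma^g),\qquad
\text{(M2) }(\tau^{\tau\gamma},\gamma^{\tau\gamma}),\qquad
\text{(M3) }(\tau^{\gamma g},\gamma),\qquad
\text{(M4) }(\tau,\gamma^{g\tau}).
\]
They are equivalences. Indeed, (M2) is the square of a Hurwitz move. The others
are obtained by carrying both mobile entries, or $\tau$ alone, or $\gamma$
alone, once around the tuple by the two operations above.

The \emph{shift} $S_C$ keeps $F$ and conjugates $\tau$ and $\gamma$ by $g_C$. It
need not be an equivalence. Since $g_C$ commutes with $g$, shifts commute with
slides and with each other. Also $S_C^{|C|}$ is the identity, and $\prod_CS_C$
is (M1).

\begin{lemma}\label{slides}
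Let $\xi$ be a state and let $C\neq C'$ be two of its components.
\begin{itemize}
\item[\rm(a)] Some sequence of slides makes $\tau$ join $C$ and $C'$.
\item[\rm(b)] Every state with the same forest is obtained from $\xi$ by slides
and shifts.
\item[\rm(c)] The state $S_C^{|C'|}\xi$ is obtained from $\xi$ by slides.
\end{itemize}
\end{lemma}

\begin{proof}
The permutation $\gamma g$ has two cycles: the component $D$ missed by $\gamma$,
and the union of the others. Repeating (M3), we can therefore bring the end of
$\tau$ outside $D$ to any point $x$ of the support of $\gamma$. Call the
resulting state \emph{special}. In it $\tau=(x\ y)$ with $y\in D$, and
$\rho=\tau\gamma$ is the cycle obtained from $\gamma$ by inserting $y$ after
$x$. Thus $\rho$ defines a cyclic order on all the components.

The slide (M2) keeps $\rho$ and replaces $x,y$ by $x^\rho,y^\rho$, so any
component can be made the missed one. Alternating the two operations, we can
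remove any component from the cyclic order and reinsert it anywhere. Hence we
reach a special state with any prescribed cyclic order and any prescribed $D$.
There $\tau$ joins $D$ to its predecessor, which gives (a). Two special states
with the same forest, cyclic order and $D$ differ by shifts, which gives (b).

For (c), consider the products $S$ of shifts such that $S\xi$ is obtained from
$\xi$ by slides. As shifts commute with slides, they form a group, and this
group does not change when we slide $\xi$. By (a), assume that $\tau$ joins $C$
and $C'$, and put $M=|C|+|C'|$. Then $(g\tau)^M$ is the identity on $C\cup C'$
and equals $g^M$ elsewhere. So $M$ applications of (M4) act on $\xi$ as
$\prod_{D\neq C,C'}S_D^M$. Comparing with (M1), we see that the group contains
\[
S_C^MS_{C'}^M=S_C^{|C'|}S_{C'}^{|C|}.
\]
Raising this to the power $|C'|/\gcd(|C|,|C'|)$ kills the second factor. So the
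group contains $S_C^u$ for
\[
u=|C'|^2/\gcd(|C|,|C'|).
\]
This holds for every component $C'$, trivially so for $C'=C$. Given a prime $p$,
choose $C'$ whose size has least $p$-adic valuation; then $u$ has the same
valuation as $|C'|$. Hence the gcd of these exponents $u$ divides the size of
every component.
\end{proof}

\subsection{Twists}

Suppose that $\tau$ joins $C$ and $C'$, fix a color $i$, and put
\[
k_i=g_{i+1}\cdots g_m,\qquad \tau_i=\tau^{k_i^{-1}},\qquad f_i=g_i^{k_i}.
\]
Pass $\tau$ to the left until it stands just after $g_i$, where it becomes
$\tau_i$. Conjugate the pair $(g_i,\tau_i)$ by $g_i\tau_i$, using two Hurwitz
moves, and pass the transposition back. We call this equivalence the
\emph{$i$-twist}, and say that it \emph{involves} $C$ and $C'$. Its effect is
\begin{equation}\label{twist}
g_i\longmapsto g_i^{\tau_i},\qquad \tau\longmapsto\tau^{f_i\tau}.
\end{equation}
The other entries, the other components, and the product of the tuple are
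unchanged. Note that $f_1,\dots,f_m$ generate the same group as $g_1,\dots,g_m$.

In the forest, the two polygons moved by $\tau_i$ exchange their places at their
vertices of color $i$, each taking its branch along. We call such an exchange,
between different components, a \emph{switch}. Every switch of $F$ is produced
by a twist of some state with forest $F$.

For a component $D$ of a state $\xi$, consider all the states reached from $\xi$
by slides and by twists not involving $D$. Let $e_D$ be the gcd of the sizes of
all their components.

\begin{lemma}\label{transport}
If $u$ is a multiple of $e_D$, then $S_D^u\xi\sim\xi$.
\end{lemma}

\begin{proof}
A twist not involving $D$ does not depend on $\gamma$ and changes neither
$\gamma$ nor $g_D$. At such a state $S_D$ only conjugates $\gamma$ by $g_D$. So
$S_D$ commutes with all the moves allowed in the definition of $e_D$. It follows
that the integers $u$ for which these moves lead from $\xi$ to $S_D^u\xi$ form a
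subgroup of $\Z$, and that this subgroup is the same for all the states reached.
By Lemma~\ref{slides}(c) it contains the sizes of all their components.
\end{proof}

A \emph{star} is a component all of whose polygons contain one vertex, its
\emph{center}. A single polygon is a star, with any of its vertices as center.
We write $\gcd\lambda$ for the gcd of the parts of $\lambda$.

\begin{lemma}\label{star}
Suppose that $\gcd\lambda_i=1$ for all $i$. If a forest $F$ has a star
component, then all states with forest $F$ are equivalent.
\end{lemma}

\begin{proof}
Let $V$ be the star, with center of color $i$ and degree $a$. Let $\Phi$ be the
group of products of shifts that preserve the class of every state with forest
$F$. By Lemma~\ref{slides}(b), it suffices to show that $\Phi$ contains all
shifts. It contains $\prod_DS_D$. It contains $S_V$, because $g_V$ commutes with
$g_1,\dots,g_m$, so that $S_V$ is a simultaneous conjugation.

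Fix a component $C\neq V$. Let $q_C$ be the gcd of $a$ and of the degrees of the
vertices of color $i$ in $C$. Take any state with forest $F$ and any component
$D\neq V,C$. By Lemma~\ref{slides}(a) and (M1), slides make $\tau_i$ join $V$ to
any prescribed polygon $y\in C$. The $i$-twist then creates a component of size
$a-1+\beta(y)$, where $\beta(y)$ counts the polygons in the branch containing
$y$ at its vertex of color $i$. As $e_D$ divides $a$, we get
$\beta(y)\equiv1\pmod{e_D}$. Summing over the polygons around a vertex $w$ of
color $i$ in $C$ gives
\[
\deg w\equiv|C|\equiv0\pmod{e_D}.
\]
Thus $e_D$ divides $q_C$, and $S_D^{q_C}\in\Phi$ by Lemma~\ref{transport}.

We now have $S_D^{q_C}\in\Phi$ for all $D\neq C$, and so also for $D=C$, since
$\prod_DS_D\in\Phi$. The gcd of the numbers $q_C$ is $\gcd\lambda_i=1$.
\end{proof}

\section{Two lemmas on plane trees}

We regard a contour walk of a plane tree as a periodic walk indexed by $\Z$. A
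contour walk of $T$ is \emph{dominated} by a contour walk of $T'$ if, at every
time, the degree of the node visited in $T$ is at most that of the node visited
in $T'$.

\begin{lemma}\label{compare}
Let $T$ and $T'$ be plane trees with $N$ and $N'$ edges, $1\leq N\leq N'$. Any
two contour walks of $T$ dominated by the same contour walk of $T'$ differ by an
automorphism of the plane tree $T$.
\end{lemma}

\begin{proof}
A \emph{branch} at a node consists of an edge at that node and everything beyond
it. Fix a dominated walk of $T$. We claim that a branch of $T'$ with at most $N$
edges is isomorphic, as a planted plane tree, to the branch of $T$ entered at
the same time.

We use induction on the number of edges. The first edges of the two branches
lead to nodes $w'\in T'$ and $w\in T$, of degrees $b\geq a$. The walk in $T'$
next runs around $b-1$ smaller branches at $w'$, with fewer than $N$ edges in
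all. By induction, the walk in $T$ meanwhile runs around $b-1$ consecutive
branches at $w$, isomorphic to these. The $a$ branches at $w$ have $N$ edges in
all, so $b-1<a$. Hence $a=b$, and the claim follows.

Next, some node of $T'$ has a run of consecutive branches, each with at most $N$
edges, and with at least $N$ edges in all. If some branch has more than $N$
edges, take a smallest such branch and the branches that follow its first edge.
Otherwise take all the branches at any node. Fix this run and a time $t$ at
which the walk of $T'$ begins it.

By the claim, the branches of the run are copies of consecutive branches at a
node of $T$. So an initial part of the run has exactly $N$ edges, and it is a
copy of $T$ rooted at the corner occupied by the dominated walk at time $t$.
This initial part depends only on the run and on $N$. Therefore two dominated
walks root $T$ at time $t$ in isomorphic ways, and the isomorphism carries one
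walk to the other.
\end{proof}

The second lemma is an analogue of the classical switching arguments for graphs
with given degrees. A vertex of degree $j$ has $j$ cyclically ordered
\emph{slots}. A forest of $m$-ary cacti on a given set of vertices is a grouping
of the slots into polygons, one slot of each color per polygon, whose incidence
graph has no cycle. The number of components depends only on the degrees. A
switch exchanges two slots of the same color that lie in different components.

\begin{lemma}\label{switch}
Any two forests on the same vertices and slots, with at least two components,
are connected by switches.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of polygons. If all vertices have degree $1$,
every exchange of two slots of the same color is a switch, and the result is
clear.

Otherwise, note that a color without vertices of degree $1$ has defect at least
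$n/2$, while the total defect is less than $n$. So we may number the colors so
that color $1$ has a vertex of degree at least $2$, and each color $j\geq2$ has
a vertex $z_j$ of degree $1$. Fix a slot $\sigma$ of the former vertex. It
suffices to show that every forest can be switched to contain the polygon
$(\sigma,z_2,\dots,z_m)$. Indeed, deleting this polygon and its slots does not
change the number of components, and switches of the smaller forest are switches
of the larger one.

Call a polygon \emph{$j$-pendant} if all its vertices of colors other than $j$
have degree $1$. Such a polygon can be moved to any slot of color $j$, keeping
its other vertices. One switch suffices if that slot is in another component. If
not, first switch the polygon into another component, which leaves the rest of
its old component behind.

Every forest has a polygon $y$ that is $j$-pendant for some $j$. If $j\neq1$,
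move $y$ to $z_j$; then $y$ is isolated. So we may assume that $y$ is
$1$-pendant. For each $j\geq2$ with $z_j$ not on $y$, move $y$ if necessary to a
component not containing $z_j$, and switch its slot of color $j$ with that of
$z_j$. The polygon remains $1$-pendant. Finally, move it to $\sigma$.
\end{proof}

\section{Classification and enumeration}

\subsection{Decompositions}

\begin{lemma}\label{decomp}
Let $s\geq2$ and $P\in X$. If $P=A\circ B$ with $\deg B\geq2$, then $A$ is
unramified over the mobile values. Moreover, $P$ has exactly one such
decomposition with $B$ indecomposable, up to an affine map between $A$ and $B$.
\end{lemma}

\begin{proof}
Suppose that a critical point $\alpha$ of $A$ lies over a mobile value. Every
point of $B^{-1}(\alpha)$ is critical for $P$, so there is only one, say $z_0$.
Then $B=\alpha+c(z-z_0)^e$ with $e\geq2$, and $P$ is invariant under the
rotation of order $e$ about $z_0$. Another mobile value would then have at least
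$e$ critical points, a contradiction.

Thus the mobile permutations fix each block of every system with blocks of size
at least $2$. Let $\mathcal N$ be their normal closure in the monodromy group.
The orbits of $\mathcal N$ form such a system, and it refines all the others.
Now apply (F3).
\end{proof}

In this last decomposition $A$ may have degree $1$. We call $A$ the \emph{core}
of $P$.

\subsection{The smallest component}

We return to the states of Section 2. A component $V$ is \emph{minimal in $\xi$}
if no state equivalent to $\xi$ has a smaller component.

\begin{lemma}\label{dom}
Let $V$ be minimal in $\xi$, and let $\tau=(x\ y)$ with $x\in V$ and $y\in C$.
\begin{itemize}
\item[\rm(a)] The contour walk of $V$ from $x$ is dominated by that of $C$ from
$y$.
\item[\rm(b)] If $V$ is also minimal in $S_C^u\xi$, then $g_V^u$ commutes with
$g_1,\dots,g_m$.
\item[\rm(c)] If $g_V$ commutes with $g_1,\dots,g_m$, then $V$ is a star.
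\end{itemize}
\end{lemma}

\begin{proof}
(a) Polygons have degree $m$ in both trees. The pairs of vertices of color $i$
visited simultaneously are those through $x^{g^tk_i^{-1}}$ and
$y^{g^tk_i^{-1}}$, for $t\in\Z$. By (M1), it is enough to treat $t=0$. Write
$\tau_i=(x'\ y')$ with $x'\in V$. Let $a$ and $b$ be the lengths of the cycles
of $g_i$ through $x'$ and $y'$, and suppose $b<a$. The permutation $g_i\tau_i$
has the cycle
\[
\bigl(x',\,x'^{g_i},\dots,x'^{g_i^{a-1}},\,y',\,y'^{g_i},\dots,y'^{g_i^{b-1}}\bigr)
\]
and agrees with $g_i$ elsewhere. Applying the $i$-twist $b$ times conjugates
$g_i$ by $(g_i\tau_i)^b$. The new $g_i$ has the cycle
$(x',\dots,x'^{g_i^{b-1}})$. The component through it consists of $b$ of the $a$
branches of $V$ at the old vertex, so it is smaller than $V$. This is a
contradiction.

(b) Applying (M1)$^{-u}$ to $S_C^u\xi$ gives the transposition
$(x^{g^{-u}}\ y)$. By (a), the walks from $x$ and from $x^{g^{-u}}$ are both
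dominated by the walk from $y$. Since $|V|\leq|C|$, Lemma~\ref{compare} gives an
automorphism of the tree of $V$ carrying one to the other. It preserves polygons
and colors, because these are determined by the time along the walk. So it
commutes with each $g_i$ on $V$. As it sends $x$ to $x^{g^{-u}}$, it acts on
polygons as $g_V^{-u}$.

(c) All the vertices of a given color in $V$ have the same degree. Since $V$ has
a pendant polygon, this degree exceeds $1$ for at most one color. As $V$ is
connected, it is a star.
\end{proof}

\begin{proposition}\label{descent}
If a state generates a primitive group, then it is equivalent to a state with a
star component. This star can be chosen so that its isomorphism type depends
only on $\lambda_1,\dots,\lambda_m$.
\end{proposition}

\begin{proof}
Choose a state $\xi$ in the class with a component $V$ that is minimal in $\xi$.
Let $d$ be the least positive integer such that $g_V^d$ commutes with
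$g_1,\dots,g_m$. We show that $d=1$.

Let $D\neq V$ be a component. After slides, which do not change $e_D$, the
transposition joins $V$ and $D$. By Lemmas~\ref{transport} and \ref{dom}(b), $d$
divides $e_D$. There are at least three components, so every twist involving $V$
leaves some $D\neq V$ uninvolved. Consequently:
\begin{itemize}
\item[$(*)$] All component sizes are divisible by $d$, both in $\xi$ and in any
state obtained from $\xi$ by slides followed by one twist involving $V$.
\end{itemize}

A state whose component sizes are divisible by $d$ admits a function
$\pi:\Omega\to\Z/d\Z$ such that
\begin{equation}\label{pi}
\pi(z^g)=\pi(z)+1,\qquad \pi(z^\tau)=\pi(z^\gamma)=\pi(z)\qquad(z\in\Omega).
\end{equation}
Indeed, the first condition leaves one free constant on each component, and
$\tau,\gamma$ join the components without forming a cycle. The function $\pi$
increases by $1$ along the $n$-cycle $g\tau\gamma$, so this cycle determines it
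up to a constant.

Fix $\pi$ for $\xi$. Slides preserve (\ref{pi}) with the same $\pi$, since they
conjugate $\tau$ and $\gamma$ by permutations that add a constant to $\pi$.
Given any $y\notin V$, Lemma~\ref{slides}(a) and (M1) let us slide until
$\tau=(x\ y)$ with $x\in V$. Then $\pi(x)=\pi(y)$. Now apply the $i$-twist. It
keeps the product of the tuple, so by $(*)$ the new state satisfies (\ref{pi})
with the same $\pi$. By (\ref{twist}), $\tau^{f_i\tau}$ preserves $\pi$, and so
does $\tau^{f_i}$. In other words,
\[
\pi(y^{f_i})=\pi(x^{f_i}).
\]

For $x\in V$, the value $\pi(x^{f_i})$ depends only on $\pi(x)$. This is because
$g_V^d$ commutes with $f_i$, preserves $\pi$, and is transitive on each fiber of
$\pi$ in $V$. Hence $\pi(z^{f_i})$ depends only on $\pi(z)$ for all
$z\in\Omega$. The $d$ fibers of $\pi$ are therefore permuted by the $f_i$, hence
by the $g_i$, and they are fixed by $\tau$ and $\gamma$. They form a block
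system. Since $d\leq|V|<n$, primitivity gives $d=1$, and $V$ is a star by
Lemma~\ref{dom}(c).

It remains to identify $V$. If $|V|=1$, every $\lambda_i$ has a part equal to
$1$. If $|V|=a>1$, let $i$ be the color of the center. By Lemmas~\ref{slides}(a)
and \ref{dom}(a), every vertex of color $i$ has degree at least $a$. Thus $a$ is
the least part of $\lambda_i$, while all other $\lambda_j$ have a part equal to
$1$. In both cases the partitions determine $V$.
\end{proof}

\subsection{Indecomposable polynomials}

\begin{theorem}\label{main}
Assume {\rm(H)}. If $\gcd\lambda_i=1$ for all $i$, then the indecomposable
polynomials form exactly one connected component of $X$. Otherwise $X$ contains
no indecomposable polynomial.
\end{theorem}

\begin{proof}
If $q>1$ divides all parts of $\lambda_i$, then each $P\in X$ has the form
$v_i+Q^q$. Here $\deg Q\geq2$, since $P$ has other critical values, so $P$ is
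decomposable.

Assume now that all the gcd's are $1$. The monodromy group is constant on
components. We can bring all mobile values but the first two to prescribed
positions and regard them as fixed. Their profiles have parts equal to $1$. So
we may assume $s=2$.

\emph{Uniqueness.} By Proposition~\ref{descent}, two primitive states may be
assumed to contain isomorphic stars. Removing the stars leaves two forests with
the same degree distribution and $h\geq2$ components. By Lemma~\ref{switch},
switches transform the first into a copy of the second. Put the star back at
each step. Each switch is produced by a twist of some state, and by
Lemma~\ref{star} all states over each of these forests are equivalent. So the
two given states are equivalent.

\emph{Existence.} States exist by (F1). Among all of them, choose a state $\xi$
with a component $V$ of least possible size, and slide until $\tau$ joins $V$ to
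a component $C$. Then $V$ is minimal in both $\xi$ and $S_C\xi$, so it is a star
by Lemma~\ref{dom}(b) and (c). Let $i$ be the color of its center.

Consider a system of $d$ blocks, with $d<n$. By Lemma~\ref{decomp}, $\tau$ and
$\gamma$ fix each block, so $\langle g_1,\dots,g_m\rangle$ is transitive on the
blocks. Hence $V$ meets every block. As $g_i$ is transitive on $V$, it permutes
the blocks cyclically. So $d$ divides all parts of $\lambda_i$, and $d=1$. Thus
$\xi$ is primitive.
\end{proof}

\subsection{Decorated cacti}

Let $d$ divide $n$. A \emph{decorated cactus of order $d$} is an $m$-ary cactus
with $d$ polygons in which each vertex $\alpha$ carries a partition $\nu_\alpha$
of $n/d$. Write $j\nu$ for the partition $\nu$ with all parts multiplied by $j$.
The decorated cactus is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\gcd\nu_\alpha=1$ for every vertex $\alpha$;
\item[(ii)] each $\lambda_i$ is the union of the partitions
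$(\deg\alpha)\,\nu_\alpha$ over the vertices $\alpha$ of color $i$.
\end{enumerate}

Let $P=A\circ B\in X$, where $A$ is the core. By Lemma~\ref{decomp}, the
critical values of $A$ lie among the $v_i$. So $A$ defines an unlabelled $m$-ary
cactus, whose vertices of color $i$ are the points of $A^{-1}(v_i)$. Decorate
each vertex $\alpha$ with the profile of $B$ over $\alpha$. We call the result
the \emph{decorated core} of $P$.

\begin{theorem}\label{cores}
Assume {\rm(H)}. The decorated core gives a bijection from the connected
components of $X$ to the unlabelled admissible decorated cacti, of all orders
$d\mid n$.
\end{theorem}

\begin{proof}
A decorated core satisfies (ii) because local degrees multiply. It satisfies (i)
by Theorem~\ref{main} applied to $B$.

The decorated core can be read from the action of the $g_i$ on the orbits of the
group $\mathcal N$ in Lemma~\ref{decomp}, together with the cycle lengths of
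$g_i$ over each cycle of orbits. A Hurwitz move with a mobile entry keeps
$\mathcal N$, and changes each $g_i$ at most by conjugation by an element of
$\mathcal N$. So the decorated core is constant on components.

Conversely, take an admissible decorated cactus of order $d$, represent it by a
polynomial $A$, and put $e=n/d$. It has $(m-1)d+1$ vertices. By (ii), the
$\nu_\alpha$ have as many parts in all as the $\lambda_i$. Using (\ref{rh}), we
get
\[
\sum_\alpha\delta(\nu_\alpha)
=e\bigl((m-1)d+1\bigr)-mn+\sum_i\delta(\lambda_i)
=e-1-\sum_j(h_j-1).
\]
This is (\ref{rh}) for polynomials $B$ of degree $e$, with profile $\nu_\alpha$
over each $\alpha$ and mobile values of local degrees $h_1,\dots,h_s$. By (i)
and Theorem~\ref{main}, the indecomposable such $B$ form a nonempty connected
set $Y$.

The polynomials of $X$ with the given decorated core are the $A\circ B$, where
$B\in Y$ and the mobile values of $B$ have distinct images under $A$. By (F2),
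$Y$ is a fiber bundle over the configuration space of the mobile values. The
last condition removes the preimage of a proper algebraic subset of this space.
What remains is nonempty and connected.
\end{proof}

\subsection{Counting the components}

The \emph{type} of a decorated cactus is the array $R=(r_{ij\nu})$, where
$r_{ij\nu}$ is the number of vertices of color $i$, degree $j$ and decoration
$\nu$. Let $\mathcal R_d$ be the finite set of arrays of nonnegative integers,
indexed by $1\leq i\leq m$, $j\geq1$ and partitions $\nu$ of $n/d$ with
$\gcd\nu=1$, such that
\[
\sum_{i,j,\nu}r_{ij\nu}=(m-1)d+1
\]
and each $\lambda_i$ is the union, over all $j$ and $\nu$, of $r_{ij\nu}$ copies
of $j\nu$. Write $\mathbf r_i$ for the entries of color $i$ and $r_i$ for their
sum. Let $E_{ij\nu}$ be the array with a single entry $1$, at $(i,j,\nu)$, and
let $\mathbf e_{j\nu}$ be its part of color $i$.

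\begin{theorem}
Assume {\rm(H)}. The number of connected components of $X$ is
\begin{equation}\label{count}
\sum_{d\mid n}\ \sum_{R\in\mathcal R_d}d^{m-2}\left(
\prod_{i=1}^m\frac1{r_i}\binom{r_i}{\mathbf r_i}
+\sum_{i,j,\nu,q}\phi(q)
\binom{(r_i-1)/q}{(\mathbf r_i-\mathbf e_{j\nu})/q}
\prod_{l\neq i}\frac1{r_l}\binom{r_l/q}{\mathbf r_l/q}\right).
\end{equation}
Here $\phi$ is Euler's function and the coefficients are multinomial. The inner
sum runs over the $(i,j,\nu)$ with $r_{ij\nu}\neq0$ and the $q>1$ dividing $j$,
$d$ and all entries of $R-E_{ij\nu}$.
\end{theorem}

The term of a given $R$ is the formula of \cite[\S4.4]{bbll}, with degrees
refined by decorations. We check it by the quotient method of Liskovets
\cite{lis}.

\begin{proof}
By Theorem~\ref{cores}, we must count the unlabelled decorated cacti of each
type $R$. Goulden and Jackson \cite{gj} proved that there are
\[
d^{m-1}\prod_i\frac{(r_i-1)!}{\prod_j r_{ij}!}
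\]
cacti rooted at a polygon with $d$ polygons and $r_{ij}$ vertices of color $i$
and degree $j$. Rooted cacti have no nontrivial automorphisms. Distributing the
decorations therefore gives
$d^{m-1}\prod_i r_i^{-1}\binom{r_i}{\mathbf r_i}$ rooted decorated cacti of type
$R$.

The cyclic group of order $d$ acts on them by moving the root along the contour.
Its orbits are the unlabelled decorated cacti. An element of order $q>1$ fixes
exactly those that have a rotation of order $q$ about a vertex, say of type
$(i,j,\nu)$. Passing to the quotient identifies these with the rooted cacti
having $d/q$ polygons, a distinguished vertex of color $i$ and degree $j/q$, and
other vertices of types $(R-E_{ij\nu})/q$. By the same formula, their number is
\[
(d/q)^{m-1}\binom{(r_i-1)/q}{(\mathbf r_i-\mathbf e_{j\nu})/q}
\prod_{l\neq i}\frac q{r_l}\binom{r_l/q}{\mathbf r_l/q}.
\]
There are $\phi(q)$ elements of order $q$, and Burnside's lemma gives
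(\ref{count}).
\end{proof}

\begin{corollary}\label{top}
Consider a passport with at least two unicritical values, one of them simple.
\begin{itemize}
\item[\rm(a)] The indecomposable polynomials with this passport form one
topological class if every profile has gcd $1$, and there are none otherwise.
\item[\rm(b)] Let all unicritical values be mobile, and let
$\lambda_1,\dots,\lambda_m$ be the other profiles, $m\geq1$. The total number of
topological classes is at most {\rm(\ref{count})}. It equals
{\rm(\ref{count})} if $m=1$, or if $m=2$ and $\lambda_1\neq\lambda_2$.
\end{itemize}
\end{corollary}

\begin{proof}
By (F2), every topological class contains a component of $X$. (If all critical
values are unicritical, use one fixed value with profile $1^n$.) This gives (a)
and the inequality in (b). In the two cases named, the values $v_i$ are
recognized by their profiles, and are normalized by a unique translation
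($m=1$) or affine map ($m=2$) of the target. The space of all polynomials with
the passport is then the product of $X$ with a connected group.
\end{proof}

\section{Related results}

\subsection{One simple critical value}

\begin{proposition}
If $n$ is prime, $s\geq1$ and $h_1=2$, then $X$ is connected. In particular, a
polynomial of prime degree with a simple critical value is determined
topologically by its passport.
\end{proposition}

\begin{proof}
Fixing the other mobile values, we reduce to tuples $(g_1,\dots,g_m,\tau)$. The
forest has two components, whose sizes are coprime since their sum is prime. By
the Chinese remainder theorem, the move $\tau\mapsto\tau^g$ reaches every
transposition joining them. So the class depends only on the forest, and twists
produce all switches. Lemma~\ref{switch} completes the proof.
\end{proof}

We expect that for $s=1$, $h_1=2$ and any $n$, the indecomposable polynomials of
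$X$ form at most one component. We have not proved this. Our argument needs a
third component of the forest, which records through Lemma~\ref{transport} the
sizes produced by twisting the other two.

\subsection{A parity obstruction}

The next example shows that two unicritical values are not enough when neither
is simple. The sign used is of the kind found by Zapponi \cite{zap} for trees,
and by Chen, Gendron, Prado and Tahar \cite{cgpt} for isoresidual fibers.

\begin{proposition}
Let $n=15$, $m=1$, $\lambda_1=(5,4,3,2,1)$, $s=2$ and $h_1=h_2=3$. All
polynomials of $X$ are indecomposable, and they form at least two topological
classes.
\end{proposition}

\begin{proof}
Take $v_1=0$. By Lemma~\ref{decomp}, a decomposable $P\in X$ would be a proper
power, which is impossible as $P$ has a simple root. Let $a_i$ be the root of
multiplicity $i$, and let $b,b'$ be the other critical points. Then
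\[
\frac{P'}{P}=\sum_{i=1}^5\frac{i}{z-a_i}
=\frac{15\,(z-b)^2(z-b')^2}{\prod_i(z-a_i)} .
\]
Multiplying the five residues shows that
\[
\varepsilon=\frac{\prod_{i<j}(a_i-a_j)}{\prod_i(a_i-b)(a_i-b')}
\qquad\text{satisfies}\qquad\varepsilon^2=\frac{15^4}{8}.
\]
The function $\varepsilon$ is continuous, so it is constant on components. The
space $X$ is nonempty by (F1). An automorphism of the field $\C$ sending
$\sqrt2$ to $-\sqrt2$ preserves $X$ and changes the sign of $\varepsilon$. So
$X$ is disconnected. As in Corollary~\ref{top}, its components give distinct
topological classes.
\end{proof}

\section*{Table}

Table 1 lists some values of (\ref{count}). The first two rows agree with
\cite{bg}. The entries $4$ and $56$ in the third column are the numbers of
ternary cacti with all three profiles equal to $2\,1^2$ and $2^21^3$
respectively, as in \cite[Table 1]{bbll}.

\begin{center}
\begin{tabular}{|c|l|l|c|}\hline
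$n$ & $\lambda_1,\dots,\lambda_m$ & contributions of the orders $d$ & total\\\hline
9  & $2^31^3,\ 2^31^3$          & $d=1$: 1;\quad $d=3$: 1  & 2\\
12 & $2^6,\ 2^31^6$             & $d=2$: 1;\quad $d=4$: 1  & 2\\
12 & $2^31^6,\ 2^31^6,\ 2^31^6$ & $d=1$: 1;\quad $d=4$: 4  & 5\\
18 & $3^32^31^3,\ 2^61^6$       & $d=1$: 1;\quad $d=6$: 3  & 4\\
21 & $2^61^9,\ 2^61^9,\ 2^61^9$ & $d=1$: 1;\quad $d=7$: 56 & 57\\\hline
\end{tabular}

\medskip
Table 1: Number of components of $X$ with two simple mobile values.
\end{center}

\end{document}
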